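\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\DeclareMathOperator{\graph}{graph}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ldim}{\underline{\dim}_B}
\newcommand{\udim}{\overline{\dim}_B}

\begin{document}

\title[Box dimensions of prevalent graphs]{A short proof of Balka's theorem on the box dimensions of prevalent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an uncountable compact metric space with finitely many isolated points. Balka proved that the graph of a prevalent continuous map $K\to\RR^d$ has lower and upper box dimensions $\ldim K+d$ and $\udim K+d$. We give a self-contained proof of about a page, based on one first-moment estimate. The same estimate shows that on every compact metric space the graph of a prevalent map has the largest possible lower and upper box dimensions. This answers a question of Balka.
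\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(K,\rho)$ is a non-empty compact metric space, $d\ge1$ is an integer, and $C(K,\RR^d)$ carries the maximum norm. The metric on $K\times\RR^d$ is $(\rho(x,y)^2+|v-w|^2)^{1/2}$.

A \emph{$\delta$-packing} is a set whose points are at mutual distances strictly greater than $\delta$. For a non-empty totally bounded space $X$, let $N_n(X)$ be the largest size of a $2^{-n}$-packing in $X$. The lower and upper box dimensions, which may be infinite, are
\[
\ldim X=\liminf_{n\to\infty}\frac{\log_2N_n(X)}{n},\qquad
\udim X=\limsup_{n\to\infty}\frac{\log_2N_n(X)}{n}.
\]

A subset of $C(K,\RR^d)$ is \emph{prevalent} \cite{C,HSY} if it contains a Borel set $\mathcal A$ for which there is a Borel random element $F$ of $C(K,\RR^d)$ with
\[
\PP(g+F\in\mathcal A)=1\qquad\text{for every }g\in C(K,\RR^d).
\]

\subsection*{Known results}
McClure \cite{M} showed that the graph of a prevalent $f\in C([0,1],\RR)$ has upper box dimension $2$. The same statement for the lower box dimension is due independently to Falconer and Fraser \cite{FF}, Gruslys et al.\ \cite{G} and Shaw \cite{S}. Gruslys et al.\ also treated real functions on compact sets $K\subset\RR^m$ that meet all small grid cubes in path connected sets. The general result is the main theorem of Balka's paper \cite[Theorem~1.10]{B}.

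\begin{theorem}[Balka]\label{t:main}
Let $K$ be an uncountable compact metric space with at most finitely many isolated points. Then a prevalent $f\in C(K,\RR^d)$ satisfies
\[
\ldim\graph f=\ldim K+d\quad\text{and}\quad\udim\graph f=\udim K+d.
\]
\end{theorem}

Balka's proof is the only one I know of in this generality. Recent applications such as \cite{LS} quote the result from \cite{B}.

The formulas can fail when there are infinitely many isolated points, for example for $K=\{0\}\cup\{1/k:k\ge1\}$ \cite{H}. For $K\subset\RR$ and $d=1$, Hyde et al.\ \cite{H} showed that a Baire generic function still has a graph of the largest possible upper box dimension, and Kelgiannis and Laschos \cite{KL} gave a formula for this value. Balka asked whether, for every $K$ and $d$, a prevalent map attains the largest possible lower and upper box dimensions \cite[Problem~6.5]{B}.

\subsection*{What is new}
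Section~\ref{s:proof} gives a simpler proof of Theorem~\ref{t:main} in full. It uses no result from \cite{B} or from any other paper. We move finitely many points of the graph at random, delete those that land too close to another one, and observe that few are deleted on average.

The lemma that does this needs no assumption on $K$. As a by-product, Section~\ref{s:all} answers Balka's question, which to my knowledge was open.

\begin{theorem}\label{t:all}
Let $K$ be any non-empty compact metric space, and let $\dim$ be $\ldim$ or $\udim$. Then a prevalent $f\in C(K,\RR^d)$ satisfies
\[
\dim\graph f=\sup_{u\in C(K,\RR^d)}\dim\graph u .
\]
This remains true if the supremum is taken over all bounded maps $u\colon K\to\RR^d$.
\end{theorem}

\subsection*{Sources of the ideas}
From \cite{B} we keep the outline: place a cluster of points near each point of a packing, and use a random series whose $n$th term has size about $n^{-2}$. Deleting bad points is the alteration method of probabilistic combinatorics \cite[Chapter~3]{AS}. Charmoy, Peres and Sousi \cite{CPS} counted collisions in a similar way to bound box dimensions for Brownian motion with drift. Two-point estimates also underlie the work of Fraser and Hyde \cite{FH} on the Hausdorff dimension of prevalent graphs.

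\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

For $n\ge1$ put
\[
m_n=\lceil 2^{nd}n^{-2d-2}\rceil .
\]
Call a non-empty finite set $E\subset K$ \emph{$n$-sparse} if each $x\in E$ has at most $m_n-1$ \emph{neighbours}, that is, points $y\in E\setminus\{x\}$ with $\rho(x,y)\le2^{-n}$.

\begin{lemma}
For each $n\ge1$ let $E_n\subset K$ be $n$-sparse. Then a prevalent $f\in C(K,\RR^d)$ satisfies
\begin{equation}\label{e:half}
N_n(\graph f)\ge\tfrac12\,\#E_n\qquad\text{for all large }n.
\end{equation}
\end{lemma}

\begin{proof}
Packings are defined by strict inequalities, so for fixed $n$ the inequality in \eqref{e:half} defines an open set of maps $f$. Hence \eqref{e:half} defines a Borel set.

For each $n$ choose continuous functions $\varphi_{n,x}\colon K\to[0,1]$, $x\in E_n$, with disjoint supports and $\varphi_{n,x}(x)=1$. The tents $\max\{0,1-\rho(\cdot,x)/r_n\}$ with $r_n>0$ small will do. Let all the $\xi_{n,x}$ be independent and uniformly distributed in the unit ball of $\RR^d$, and set
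\[
F=\sum_{n\ge1}n^{-2}\sum_{x\in E_n}\varphi_{n,x}\,\xi_{n,x}.
\]
The $n$th term has norm at most $n^{-2}$, so the series converges to a Borel random element of $C(K,\RR^d)$. Fix $g\in C(K,\RR^d)$. We show that $f=g+F$ satisfies \eqref{e:half} almost surely.

Let $x,y\in E_n$ be distinct. Since $\varphi_{n,x}(x)=1$ and $\varphi_{n,x}(y)=0$, we have
\[
f(x)-f(y)=n^{-2}\xi_{n,x}+V,
\]
where $V$ depends only on the variables other than $\xi_{n,x}$. Given $V$, the inequality $|f(x)-f(y)|\le2^{-n}$ confines $\xi_{n,x}$ to a ball of radius $n^22^{-n}$. Therefore
\begin{equation}\label{e:pair}
\PP\bigl(|f(x)-f(y)|\le2^{-n}\bigr)\le(n^22^{-n})^d.
\end{equation}

Call $x\in E_n$ \emph{bad} if $|f(x)-f(y)|\le2^{-n}$ for some neighbour $y$ of $x$. By \eqref{e:pair}, this has probability at most $(m_n-1)(n^22^{-n})^d\le n^{-2}$. So the proportion $b_n$ of bad points in $E_n$ satisfies
\[
\EE\sum_n b_n\le\sum_n n^{-2}<\infty,
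\]
and hence $b_n\to0$ almost surely. If distinct $x,y\in E_n$ are not bad, then $\rho(x,y)>2^{-n}$ or $|f(x)-f(y)|>2^{-n}$. Thus the points $(x,f(x))$ with $x\in E_n$ not bad form a $2^{-n}$-packing of size $(1-b_n)\#E_n$, and \eqref{e:half} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Lower bound.} Suppose $K$ has $k$ isolated points, and let $K'\neq\emptyset$ be the set of its other points. Then $N_n(K)\le N_n(K')+k\le(k+1)N_n(K')$.

Take a largest $2^{-n}$-packing of $K'$. Small enough balls of $K$ around its points are at mutual distances greater than $2^{-n}$. Each ball is infinite, because its centre is not isolated. Choosing $m_n$ points from each ball gives an $n$-sparse set $E_n$ of size $m_nN_n(K')$. By the Lemma, a prevalent $f$ satisfies
\begin{equation}\label{e:lower}
N_n(\graph f)\ge\frac{2^{nd}N_n(K)}{2(k+1)\,n^{2d+2}}\qquad\text{for all large }n.
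\end{equation}

\emph{Upper bound.} This is the usual product bound, valid for every $f\in C(K,\RR^d)$. The closed balls of radius $2^{-n-2}$ around a largest $2^{-n-2}$-packing cover $K$. The bounded set $f(K)$ is covered by at most $c_f2^{nd}$ cubes of diameter $2^{-n-1}$, where $c_f$ does not depend on $n$. The product of such a ball and such a cube has diameter less than $2^{-n}$, so
\begin{equation}\label{e:upper}
N_n(\graph f)\le c_f\,2^{nd}N_{n+2}(K).
\end{equation}

Apply $\frac1n\log_2$ to \eqref{e:lower} and \eqref{e:upper}, and take lower and upper limits.
\end{proof}

\subsection*{Comparison with the original proof}
The proof in \cite{B} requires \emph{every} cluster to produce a packing of full size. The failure probability for one cluster must then survive a union bound over $N_n(K)$ clusters. This is the purpose of \cite[Statement~3.1]{B}, the core of that proof. It builds the packing one point at a time, by an induction over blocks of trials with target points adapted to a filtration. We only ask that half of all the points survive, so the number of clusters never enters the probability estimate. The induction is replaced by the volume ratio \eqref{e:pair} and linearity of expectation.

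Two further steps disappear. First, \cite{B} makes the sets $E_n$ disjoint and uses Tietze's theorem to make later terms of the series vanish on earlier sets. Here the scales are chosen without reference to one another, since all other terms are absorbed into $V$. Second, \cite{B} reduces to perfect $K$ using Dougherty's result on preimages of prevalent sets under homomorphisms. Here $F$ is defined on all of $K$ from the start.

The count \eqref{e:lower} is smaller than the corresponding one in \cite{B} by a factor of order $n^2$, which does not affect either dimension.

\section{Arbitrary compact spaces}\label{s:all}

This section is not needed for Theorem~\ref{t:main}.

\begin{proof}[Proof of Theorem~\ref{t:all}]
An $n$-sparse set $E$ consists of a maximal $2^{-n}$-packing of $E$ together with the neighbours of its points, so $\#E\le m_nN_n(K)$. Singletons are $n$-sparse. We may therefore choose an $n$-sparse set $E_n$ of the largest possible size $M_n$. By the Lemma, a prevalent $f$ satisfies $N_n(\graph f)\ge M_n/2$ for all large $n$.

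We claim that for every bounded $u\colon K\to\RR^d$ there is a constant $c_u$ with
\begin{equation}\label{e:max}
N_{n-2}(\graph u)\le c_u\,n^{5d}M_n\qquad\text{for all large }n.
\end{equation}
This suffices: each $f$ as above then satisfies $\dim\graph f\ge\dim\graph u$ for all bounded $u$, and $f$ itself is one of the maps in either supremum.

Choose $P\subset K$ of size $N_{n-2}(\graph u)$ such that the points $(x,u(x))$, $x\in P$, are at mutual distances greater than $4\cdot2^{-n}$. Cover $u(K)$ by at most $c_un^{5d}$ cubes of side $n^{-5}$. For one of these cubes $Q$, the set $E=\{x\in P:u(x)\in Q\}$ has at least $\#P/(c_un^{5d})$ points. It remains to check that $E$ is $n$-sparse when $n$ is large.

A point $x\in E$ and its neighbours in $E$ are at mutual distances at most $2\cdot2^{-n}$. Their $u$-values are therefore at mutual distances greater than $2\cdot2^{-n}$. The balls of radius $2^{-n}$ around these values are disjoint and lie in a cube of side $n^{-5}+2\cdot2^{-n}$. Comparing volumes shows that there are $O(2^{nd}n^{-5d})$ of them, with a constant depending only on $d$. Since $5d>2d+2$, this is at most $m_n$ for large $n$. Hence $E$ is $n$-sparse, which proves \eqref{e:max}.
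\end{proof}

Taking $u=f$ in \eqref{e:max} also identifies the two values. A prevalent $f$ satisfies
\[
\ldim\graph f=\liminf_{n\to\infty}\frac{\log_2M_n}{n},\qquad
\udim\graph f=\limsup_{n\to\infty}\frac{\log_2M_n}{n}.
\]
The number $M_n$ plays the role of the sum $\sum_{j=1}^m\min\{m,\#(K\cap[\frac{j-1}{m},\frac jm])\}$, with $m=2^n$, in the formula of Kelgiannis and Laschos \cite{KL} for $K\subset[0,1]$ and $d=1$.

\end{document}
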